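\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}

\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Emu}{\mathcal{E}_\mu}
\newcommand{\tq}{\ge_T}
\newcommand{\omoneom}{(\omega_1,\omega)}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Short Proofs for Products with Calibre $(\omega_1,\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calibre $\omoneom$ asks of a directed set that, among any uncountably many elements, infinitely many have a common upper bound. Gartside and Morgan proved that this holds in every $\Sigma$-product of cosmic directed sets whose convergent sequences have bounded subsequences, and gave examples of products in which it fails.

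Short proofs are given (1) of the $\Sigma$-product theorem, (2) that one directed set can lose the calibre both in its countable power and in a product of two factors with the calibre, and (3) that a $\Sigma$-product can fail the calibre although all its countable subproducts have it.

The position of $\sum\omega^{\omega_1}$ among Isbell's directed sets is also obtained in ZFC, without the earlier hypothesis $\omega_1<\mathrm{cov}(\mathcal{N})$.
\end{abstract}

\section{Introduction}

Products can destroy calibre $\omoneom$, the property of a directed set that each uncountable subset has an infinite bounded part. The classical example is due to Todorcevic \cite{Tod}. Its factors are $\K(S)$ and $\K(\omega_1\setminus S)$, where $S$ and its complement are stationary and $\K(X)$ is the family of compact subsets of $X$ under inclusion.

Gartside and Morgan \cite{GM} studied which products retain the calibre. Their main positive theorem \cite[Theorem 3.3]{GM} says that a $\Sigma$-product does so if its factors are cosmic and \emph{CSBS} (convergent sequences have bounded subsequences). They set two examples against it. In their terminology, $P$ is \emph{powerfully} calibre $\omoneom$ when $P^\omega$ has the calibre, and \emph{productively} so when $P\times Q$ has it whenever $Q$ does. Their first example has the calibre, but neither powerfully nor productively. The second has it powerfully but not productively, and shows that the $\Sigma$-product theorem needs a hypothesis on the factors.

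We give simpler proofs of these three results, at full strength and using no result of \cite{GM}.

For the $\Sigma$-product theorem (Theorem~\ref{sigma}) we keep the plan of \cite{GM}, which is to find a coordinatewise convergent sequence and diagonalize. There the sequence is found by retopologizing the factors as subspaces of the Cantor set, and then building finite sets of points, finite sets of coordinates and finite clopen partitions in a simultaneous recursion. Here it comes from a closure point of one function on $\omega_1$ (Lemma~\ref{close}). This is the standard reflection argument, often phrased with countable elementary submodels. No preparation of the factors is needed, and no separation axiom.

The same lemma extends Todorcevic's theorem on $\K(S)$ to countable products. The first example can then be assembled directly from his directed sets (Example~\ref{neither}). This avoids the refined topologies on $\omega_1$ and the four claims about closed discrete sets in \cite[Example 4.5]{GM}.

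The second example in \cite[Example 4.6]{GM} is $\K(X)$, where $X$ is a well-ordered, totally imperfect set of reals whose final segments are declared open. From it we borrow the idea of playing a well-order against the real topology, and the functions that witness failure in the product. But our directed set is an ideal with a one-line definition, in which upper bounds can be checked directly (Example~\ref{powerful}). Hyperspace topologies, first countability, extent and the hereditary ccc all drop out.

Finally, Gartside and Morgan compare $\sum\omega^{\omega_1}$ with the other directed sets of Isbell \cite{Isbell}, and with Fremlin's ideal $\Emu$ of compact null sets \cite{Frem}. Their proof that $\sum\omega^{\omega_1}$ is not Tukey above $\Emu$ assumes that $\omega_1$ null sets cannot cover the unit interval. A shorter version of their argument needs no such assumption (Proposition~\ref{null}).

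Section~\ref{sec:pre} has the definitions and the closure lemma. The positive results are in Section~\ref{sec:thms}, the examples in Section~\ref{sec:exs}, and the comparison with Isbell's directed sets in Section~\ref{sec:isbell}.

\section{Preliminaries}\label{sec:pre}

\subsection{Calibres, Tukey Maps and Topology}

`Almost all' means all but finitely many. We use calibre $\omoneom$ in its indexed form: for every family $(p_\xi)_{\xi<\omega_1}$ there is an infinite $Z\subseteq\omega_1$ with $\{p_\xi:\xi\in Z\}$ bounded. This is equivalent to the definition, since a family with countable range repeats a value infinitely often.

A \emph{Tukey map} $Q\to P$ sends unbounded sets to unbounded sets, and $P\tq Q$ means that one exists. In that case the indexed form shows that calibre $\omoneom$ passes from $P$ to $Q$.

Suppose each directed set $P_\alpha$ has a least element $0_\alpha$. For $p$ in $\prod_\alpha P_\alpha$ put $\supp p=\{\alpha:p(\alpha)\ne 0_\alpha\}$. The \emph{$\Sigma$-product} $\sum_\alpha P_\alpha$ consists of the points with countable support, ordered coordinatewise. With $\kappa$ factors equal to $P$ it is written $\sum P^\kappa$. As in \cite{GM}, a factor lacking a least element is given one, which is isolated if there is a topology.

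A \emph{network} for a space is a family $\C$ of subsets such that each open set is a union of members of $\C$. Cosmic spaces and second countable spaces have countable networks. Note that $p_n\to p$ provided each member of $\C$ containing $p$ contains $p_n$ for almost all $n$.

\subsection{Closure Points}

\begin{lemma}\label{close}
For each $\xi<\omega_1$ let $\B_\xi$ be a countable family of subsets of $\omega_1$. Then every $\delta$ in some closed unbounded subset of $\omega_1$ is the limit of a strictly increasing sequence $(\xi_n)_n$ such that
\[
\text{if } \delta\in B\in\bigcup_{\xi<\delta}\B_\xi, \text{ then } \xi_n\in B \text{ for almost all } n. \tag{$*$}
\]
\end{lemma}

\begin{proof}
Let $\F_\gamma$ be the countable family of finite intersections of members of $\{\omega_1\}\cup\bigcup_{\xi<\gamma}\B_\xi$. Choose $h(\gamma)<\omega_1$ so that each member of $\F_\gamma$ which meets $[\gamma,\omega_1)$ meets $[\gamma,h(\gamma))$. The nonzero limit ordinals closed under $h$ form a closed unbounded set. Let $\delta$ be one of them.

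List the members of $\F_\delta$ containing $\delta$ as $B_0,B_1,\dots$, allowing repetitions. For all sufficiently large $\gamma<\delta$, the set $B_0\cap\dots\cap B_n$ belongs to $\F_\gamma$. It contains $\delta$, so it meets $[\gamma,h(\gamma))\subseteq[\gamma,\delta)$. Hence we can pick $\xi_n\in B_0\cap\dots\cap B_n$ strictly increasing to $\delta$.
\end{proof}

\section{Product Theorems}\label{sec:thms}

\subsection{Uncountable Products}

The case of full products, \cite[Theorem 3.1]{GM}, explains why one turns to $\Sigma$-products. Its proof is already short, and we only condense it for completeness.

\begin{theorem}
Given directed sets $P_\alpha$, let $J$ be the set of $\alpha$ for which $P_\alpha$ has a countable unbounded subset. Then $\prod_\alpha P_\alpha$ has calibre $\omoneom$ exactly when $J$ is countable and every countable subproduct has calibre $\omoneom$.
\end{theorem}

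\begin{proof}
The conditions suffice, because a countable set bounded on the coordinates in $J$ is bounded. Conversely, the calibre clearly passes to subproducts. Suppose $J$ is uncountable, say $\omega_1\subseteq J$. For $\beta<\omega_1$ fix an unbounded increasing sequence $(u_{\beta,j})_j$ in $P_\beta$ and an injection $b_\beta:\beta\to\omega$. Take points $e_\xi$ with $e_\xi(\beta)=u_{\beta,b_\beta(\xi)}$ whenever $\xi<\beta<\omega_1$. If $Z\subseteq\omega_1$ is infinite then so is $Z\cap\beta$ for some $\beta<\omega_1$, and $\{e_\xi:\xi\in Z\}$ is unbounded at $\beta$.
\end{proof}

\subsection{$\Sigma$-Products}

\begin{theorem}\label{sigma}
Suppose each $P_\alpha$, for $\alpha<\kappa$, is a directed set with a CSBS topology that has a countable network. Then $\sum_\alpha P_\alpha$ is calibre $\omoneom$.
\end{theorem}

\begin{proof}
Fix a countable network $\C_\alpha$ for each $P_\alpha$, and let $(e_\xi)_{\xi<\omega_1}$ be a family in $\sum_\alpha P_\alpha$. Obtain $\delta$ and $(\xi_n)_n$ from Lemma~\ref{close}, where $\B_\xi$ consists of the sets
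\[
\{\eta<\omega_1 : e_\eta(\alpha)\in C\},\qquad \alpha\in\supp e_\xi,\quad C\in\C_\alpha .
\]
Let $A=\bigcup_n\supp e_{\xi_n}$, a countable set. If $\alpha\in A$ and $e_\delta(\alpha)\in C\in\C_\alpha$, then $(*)$ gives $e_{\xi_n}(\alpha)\in C$ for almost all $n$. Thus $e_{\xi_n}(\alpha)\to e_\delta(\alpha)$ for every $\alpha\in A$.

Run through $A$, using CSBS at each coordinate to pass to a further subsequence that is bounded there. At each $\alpha\in A$ the diagonal subsequence has a bounded tail, and so, by directedness, an upper bound $p(\alpha)$. Putting $p(\alpha)=0_\alpha$ off $A$ gives an upper bound $p\in\sum_\alpha P_\alpha$ for this subsequence.
\end{proof}

Since no separation axiom is assumed, the extension in \cite[Corollary 3.5]{GM} is now a special case. It allows factors $P=\bigcup_{q\in Q}P_q$, where $Q$ is cosmic and CSBS, and the $P_q$ are countably directed and increase with $q$. Choose $\psi:P\to Q$ with $p\in P_{\psi(p)}$, and pull the topology and network of $Q$ back along $\psi$. A convergent sequence in $P$ has a subsequence whose image is bounded by some $q$. That subsequence lies in $P_q$, and so is bounded. Hence $P$ satisfies the hypothesis of Theorem~\ref{sigma}.

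\subsection{Finite and Countable Products}

For a single factor the next result is Todorcevic's \cite{Tod}. Recall that a subset of $\omega_1$ is compact precisely when it is closed and bounded.

\begin{proposition}\label{stat}
If countably many sets $S_k\subseteq\omega_1$ have stationary intersection, then $\prod_k\K(S_k)$ is calibre $\omoneom$.
\end{proposition}

\begin{proof}
Take points $(K_{\xi,k})_k$ of the product, for $\xi<\omega_1$. Let $\B_\gamma$ consist of the sets $\{\eta:K_{\eta,k}\cap U=\emptyset\}$, for all $k$ and all $U$ in a fixed countable local base at $\gamma$. By stationarity, Lemma~\ref{close} gives $\delta\in\bigcap_kS_k$ and $(\xi_n)_n$ satisfying $(*)$, where we may also impose the closed unbounded condition that $K_{\xi,k}\subseteq\delta$ for all $\xi<\delta$ and all $k$.

Let $L_k$ be the closure of $\bigcup_nK_{\xi_n,k}$ in the compact space $[0,\delta]$. It suffices to show $L_k\subseteq S_k$. Suppose $\gamma\le\delta$ is not in $S_k$. Then $\gamma<\delta$, and some basic neighborhood of $\gamma$ misses $K_{\delta,k}$. By $(*)$ it misses $K_{\xi_n,k}$ for almost all $n$. The finitely many remaining sets are closed and omit $\gamma$. So $\gamma\notin L_k$.
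\end{proof}

In particular, when $S$ is stationary and co-stationary, Todorcevic's non-productive $\K(S)$ is itself powerfully calibre $\omoneom$.

\section{Product Examples}\label{sec:exs}

\subsection{Neither Powerful nor Productive}

\begin{exam}\label{neither}
Some directed set $P$ has calibre $\omoneom$, but has it neither powerfully nor productively.
\end{exam}

\begin{proof}
By Ulam's theorem, the nonzero countable limit ordinals can be partitioned into stationary sets $T_0,T_1,\dots$ (see \cite[Chapter 8]{Jech}). Put $S_k=\omega_1\setminus T_k$ and
\[
P=\Big\{p\in\prod_{k<\omega}\K(S_k) : p(k)=\emptyset\text{ for almost all }k\Big\}.
\]
Then $P$ is the union of the countably many products $\prod_{k<m}\K(S_k)$. Each has calibre $\omoneom$ by Proposition~\ref{stat}, since $T_m\subseteq\bigcap_{k<m}S_k$. Hence so does $P$. Let $I$ be the set of countable successor ordinals. The same proposition shows that $Q=\K(I\cup T_0)$ has calibre $\omoneom$.

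For $\xi\in I$, let $p_{\xi,k}\in P$ take the value $\{\xi\}$ at $k$ and $\emptyset$ elsewhere. Any infinite $Z\subseteq I$ has a limit point in some $T_k$, and for that $k$ the set $\{p_{\xi,k}:\xi\in Z\}$ is unbounded. So the points $(p_{\xi,k})_k$, for $\xi\in I$, show that $P^\omega$ fails the calibre. The points $(p_{\xi,0},\{\xi\})$ do the same for $P\times Q$: on $Z$ the first coordinate is unbounded if $k=0$, and the second if $k\neq0$.
\end{proof}

\subsection{A Powerful Example with a Bad $\Sigma$-Product}

We need a standard consequence of Dickson's lemma \cite{Dickson}, in its version for ordinals. It takes the place of the Ramsey argument in \cite{GM}.

\begin{lemma}\label{dickson}
Let $g_\xi$, for $\xi<\omega_1$, be ordinal-valued functions on a countable set $J$. Then there are $\delta$ and distinct $\xi_0,\xi_1,\dots$ such that, for each $j\in J$, we have $g_{\xi_n}(j)\ge g_\delta(j)$ for almost all $n$.
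\end{lemma}

\begin{proof}
It is enough to find $\delta$ such that, for each finite $F\subseteq J$, infinitely many $\xi$ satisfy $g_\xi\ge g_\delta$ on $F$. If there is none, then a single $F$ witnesses the failure for infinitely many distinct indices $\delta_0,\delta_1,\dots$. Every sequence of ordinals has a non-decreasing subsequence. So after thinning out $|F|$ times we have $g_{\delta_0}\le g_{\delta_1}\le\cdots$ on $F$, and then $F$ does not witness failure for $\delta_0$.
\end{proof}

Enumerate the Cantor set without repetition as $2^\omega=\{x_\alpha:\alpha<\ctm\}$, so that $\{x_n:n<\omega\}$ is dense. For $\xi<\omega_1$ define $f_\xi\in\sum\omega^{\omega_1}$ by letting $f_\xi(\alpha)$ be the first place where $x_\xi$ and $x_\alpha$ differ if $\alpha<\xi$, and $0$ otherwise. Then
\[
\text{if }\alpha<\xi_n<\omega_1\text{ for all } n \text{ and }x_{\xi_n}\to x_\alpha,\text{ then }f_{\xi_n}(\alpha)\to\infty. \tag{$\dagger$}
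\]

\begin{exam}\label{powerful}
For some directed set $P$:

(i) $P^\omega$ and all countable subproducts of $P\times\sum\omega^{\omega_1}$ have calibre $\omoneom$, while

(ii) $P\times\sum\omega^{\omega_1}$ and $\sum P^{\omega_1}$ do not.

\smallskip
Consequently $P$ and $\sum\omega^{\omega_1}$ have the calibre powerfully, and neither has it productively.
\end{exam}

\begin{proof}
For $A\subseteq\ctm$ and clopen $U\subseteq2^\omega$, let $m(A,U)$ be the least $\xi\in A$ with $x_\xi\in U$, or $\ctm$ if there is none. Shrinking $U$ can only increase $m(A,U)$. Order by inclusion the family
\[
P=\{A\subseteq\ctm : \text{each }x_\alpha\text{ has a clopen neighborhood }U\text{ with }m(A,U)\ge\alpha\}.
\]
It contains all finite sets, and is closed under subsets and finite unions. We show:
\begin{itemize}
\item[(a)] $P^\omega$ has calibre $\omoneom$, and
\item[(b)] $P\times\sum\omega^{\omega_1}$ does not.
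\end{itemize}

\noindent{\bf For (a):} Given points $(A_{\xi,k})_k$ of $P^\omega$, for $\xi<\omega_1$, apply Lemma~\ref{dickson} to the functions $g_\xi(k,U)=m(A_{\xi,k},U)$. Fix $k$ and $\alpha$. Choose a clopen $U\ni x_\alpha$ with $m(A_{\delta,k},U)\ge\alpha$. Then $m(A_{\xi_n,k},U)\ge\alpha$ for almost all $n$. Since each $A_{\xi_n,k}$ is in $P$, we can shrink $U$ to make this true for all $n$. Hence $\bigcup_nA_{\xi_n,k}\in P$ for every $k$, and these unions give the required upper bound.

\smallskip
\noindent{\bf For (b):} Suppose $\{(\{\xi\},f_\xi):\xi\in Z\}$ is bounded for some infinite $Z\subseteq\omega_1$. Then $Z\in P$. By compactness there are distinct $\xi_n\in Z$ with $(x_{\xi_n})_n$ converging, say to $x_\alpha$. As $Z\in P$, almost all $\xi_n$ exceed $\alpha$. By $(\dagger)$ the $f_{\xi_n}$ are unbounded, a contradiction.

\smallskip
To finish, view each natural number $n=\{0,\dots,n-1\}$ as a member of $P$. The set $\omega$ is not in $P$, since by density the defining condition fails at $x_\omega$. So infinite sets of natural numbers are unbounded in $P$, and the inclusions
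\[
P\times\omega^\omega\subseteq P\times P^\omega\cong P^\omega
\quad\text{and}\quad
P\times\textstyle\sum\omega^{\omega_1}\subseteq P\times\sum P^{\omega_1}\cong\sum P^{\omega_1}
\]
are Tukey maps. Thus (a) gives (i), and (b) gives (ii). Lastly, $\sum\omega^{\omega_1}$ is isomorphic to its countable power and has calibre $\omoneom$ by Theorem~\ref{sigma}. Together with (a) and (b), this proves the final assertion.
\end{proof}

\section{Isbell's Examples, in ZFC}\label{sec:isbell}

The first result is \cite[Proposition 5.1]{GM}, there stated for second countable $P$. It follows from $(\dagger)$ without any auxiliary directed set.

\begin{proposition}\label{notbelow}
If a directed set $P$ has a CSBS topology with a countable network, then $P\not\tq\sum\omega^{\omega_1}$.
\end{proposition}

\begin{proof}
Let $\psi:\sum\omega^{\omega_1}\to P$ be any map, and put $z_\xi=(x_\xi,\psi(f_\xi))$ for $\xi<\omega_1$. Fix a countable network $\C$ for $2^\omega\times P$ that is closed under finite intersections. Choose $\alpha<\omega_1$ outside every countable set of the form $\{\xi:z_\xi\in C\}$ with $C\in\C$. List the members of $\C$ containing $z_\alpha$ as $C_0,C_1,\dots$, and pick $\xi_n>\alpha$ with $z_{\xi_n}\in C_0\cap\dots\cap C_n$. Then $z_{\xi_n}\to z_\alpha$. Along some subsequence the $\psi(f_{\xi_n})$ are bounded, by CSBS, while the $f_{\xi_n}$ are unbounded, by $(\dagger)$. So $\psi$ is not a Tukey map.
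\end{proof}

Let $\Emu$ be the family of compact subsets of $[0,1]$ of Lebesgue measure zero, under inclusion. The outer measure recursion below comes from \cite[Proposition 5.2]{GM}. There $\omega_1<\mathrm{cov}(\mathcal N)$ is used to fix a countable set of coordinates in advance. We choose the coordinates during the recursion instead.

\begin{proposition}\label{null}
$\sum\omega^{\omega_1}\not\tq\Emu$.
\end{proposition}

\begin{proof}
Let $\psi:\Emu\to\sum\omega^{\omega_1}$ be any map, and write $g_x=\psi(\{x\})$. Partition $\omega$ into infinite sets $W_n$ with $\min W_n\ge n$. We construct sets $[0,1]=C_0\supseteq C_1\supseteq\cdots$ of outer measure greater than $1/2$.

Given $C_n$, choose a finite $F_n\subseteq C_n$ such that every point of $C_n$ is within $2^{-n}$ of $F_n$. List the countable set $\{0\}\cup\bigcup_{x\in F_n}\supp g_x$ as $\{\alpha_i:i\in W_n\}$, allowing repetitions. Note that $\alpha_n$ has now been defined. The sets $\{x\in C_n:g_x(\alpha_n)\le r\}$ increase to $C_n$ as $r\to\infty$. Lebesgue outer measure is continuous along increasing unions, so one of them can serve as $C_{n+1}$.

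Let $D=\bigcup_nF_n$. Almost all points of $D$ lie in $C_{n+1}$, so $\{g_x:x\in D\}$ is bounded at each $\alpha_n$. These functions vanish at all other coordinates, so they are bounded in $\sum\omega^{\omega_1}$. However, $\cl{D}$ contains $\bigcap_n\cl{C_n}$, which has measure at least $1/2$. Hence $\{\{x\}:x\in D\}$ is unbounded in $\Emu$, and $\psi$ is not a Tukey map.
\end{proof}

Besides $\omega^\omega$ and $\sum\omega^{\omega_1}$, Isbell's list includes $\mathrm{NWD}$ (closed nowhere dense sets), $\mathcal Z_0$ (sets of density zero) and $\ell_1$ (summable sequences). We quote two known facts \cite{Frem,ST}. Each of $\omega^\omega$, $\Emu$, $\mathrm{NWD}$, $\mathcal Z_0$ and $\ell_1$ has a second countable CSBS topology, and the last three are Tukey above $\Emu$. Since plainly $\sum\omega^{\omega_1}\tq\omega^\omega$, the two propositions give the following.

\begin{corollary}
In ZFC, $\sum\omega^{\omega_1}$ lies strictly above $\omega^\omega$ in the Tukey order, and is comparable with none of $\Emu$, $\mathrm{NWD}$, $\mathcal Z_0$ and $\ell_1$.
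\end{corollary}

Strictness over $\omega^\omega$ was proved by Gartside and Mamatelashvili \cite{GMa}, and Isbell \cite{Isbell} showed that $\sum\omega^{\omega_1}$ is above neither $\mathcal Z_0$ nor $\ell_1$. The gain over \cite{GM} is that $\Emu$ and $\mathrm{NWD}$ require no additional axiom.

\end{document}
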